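\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Diag}{\operatorname{Diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thin Gromov--Piatetski-Shapiro groups via ping-pong]{Thin embeddings of Gromov--Piatetski-Shapiro lattices via ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

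\begin{abstract}
We give a short proof of Ballas's theorem that the non-arithmetic hyperbolic lattices of Gromov and Piatetski-Shapiro are isomorphic to thin subgroups of $\SL_{n+1}(\R)$. Ping-pong with two explicit cones replaces the theory of convex projective structures. When the construction is carried out over $\Q$, the thin group lies in $\SL_{n+1}(\Z)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finitely generated subgroup of a semisimple Lie group $G$ is called \emph{thin} if
\begin{itemize}
\item it is an infinite index subgroup of some lattice in $G$, and
\item it is Zariski dense in $G$.
\end{itemize}
An abstract group is \emph{realized as a thin subgroup of $G$} if it is isomorphic to such a subgroup.

Much of the interest in these groups comes from the affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS}. Thin free groups are plentiful \cite{FR}, and there are many thin surface groups \cite{KM}, but other isomorphism types are harder to find. Ballas and Long \cite{BL} obtained thin subgroups of $\SL_{n+1}(\R)$ by bending arithmetic hyperbolic $n$-manifolds. More recently, reflection groups have been used to find thin hyperbolic manifold groups of low dimension in the groups $\SL_m(\Z)$ \cite{ADLM,Lee}. The subject of this paper is the following theorem of Ballas \cite{Ballas}, in which the manifolds are complete and of finite volume.

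\begin{theorem}\label{thm:main}
Let $n\geq 3$. There is a collection $\CC_n$ of non-arithmetic hyperbolic $n$-manifolds whose fundamental groups can all be realized as thin subgroups of $\SL_{n+1}(\R)$. It meets infinitely many commensurability classes of compact manifolds and infinitely many commensurability classes of non-compact manifolds.
\end{theorem}

Our collection $\CC_n$ contains the one in \cite{Ballas}. Its members are the manifolds of Gromov and Piatetski-Shapiro \cite{GPS}, glued from arithmetic pieces that come from two forms $\alpha x^2+q(y)$ and $\beta x^2+q(y)$. To put both pieces in one hyperbolic space, one conjugates the second by $\Diag(t,1,\dots,1)$ with $t=\sqrt{\beta/\alpha}$. The proof rests on two cones that depend on $q$ but not on $\alpha$, $\beta$ or $t$. Ping-pong with these cones shows that every $t>0$ gives a faithful representation. If $t\neq\sqrt{\beta/\alpha}$, the two pieces are Zariski dense in different orthogonal groups, and so the image is Zariski dense in $\SL_{n+1}(\R)$. Over $\Q$ we take $t=1$, that is, we omit the conjugation, and the image consists of integer matrices. Over other fields we take $t$ to have norm $\beta/\alpha$ in a suitable quadratic extension.

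The argument in \cite{Ballas} obtains faithfulness from theorems of Benoist \cite{Benoist} and Marquis \cite{Marquis} on convex projective structures, and Zariski density from the analysis of these structures in \cite{BL}. It also uses results on finite covers \cite{Bergeron,MRS} and on trace fields of gluings \cite{Mila}. None of these is needed here. Apart from elementary facts, we use the Borel--Harish-Chandra theorem with its compactness criterion, the Borel density theorem, property (T), and the commensurability criterion of \cite{GPS}. Our ambient lattices also differ from those proposed in \cite{Ballas}, and this repairs a step of that proof (see Remark \ref{rem:field}).

Several ideas are borrowed. The representations are bending deformations in the sense of Johnson and Millson \cite{JM}, and bending by an algebraic unit in order to land in a unitary lattice is the method of \cite{BL}. Ping-pong for amalgams goes back to Klein and Maskit \cite{Maskit}. Projectively, our cones join a hyperplane to its pole. Regions of this kind are familiar from convex projective gluing \cite{Goldman}, and far more general combination theorems in that setting are proved in \cite{DGK}.

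\subsection*{Outline of paper}
Section \ref{sec:GPS} defines $\CC_n$ together with a family of representations $\rho_t$, and deals with non-arithmeticity and commensurability. Section \ref{sec:lattices} shows that every $\rho_t$ is faithful and that one of them takes values in a lattice. Section \ref{sec:thin} completes the proof of Theorem \ref{thm:main}.

\section{The Gromov--Piatetski-Shapiro construction}\label{sec:GPS}

Fix $n\geq3$ and a totally real number field $K\subset\R$ with ring of integers $\OO_K$. Let $q(y_1,\dots,y_n)$ be a diagonal quadratic form over $\OO_K$ whose last coefficient is negative and whose other coefficients are positive. Assume that $q$ becomes positive definite under every non-identity embedding of $K$.

Write vectors of $\R^{n+1}$ as $(x,y)\in\R\times\R^n$, and put $e=(1,0)$. For real $a>0$ let
\[
J_a=ax^2+q(y),\qquad \HH_a=\{J_a=-1,\ y_n>0\},\qquad G_a=\SO(J_a,\R)^\circ .
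\]
Then $\HH_a$ is a model of hyperbolic $n$-space and $G_a$ is its group of orientation preserving isometries. The hyperplane $P=\HH_a\cap\{x=0\}$ is independent of $a$. It bounds the closed half-spaces $H_a^\pm=\HH_a\cap\{\pm x\geq0\}$. For $t>0$, the matrix
\[
c_t=\Diag(t,1,\dots,1)
\]
maps $\HH_a$ isometrically onto $\HH_{a/t^2}$, fixing $P$ pointwise and respecting its sides. In particular $c_tG_ac_t^{-1}=G_{a/t^2}$.

Choose totally positive $\alpha,\beta\in\OO_K$ such that $\theta=\sqrt{\beta/\alpha}$ is not in $K$. For $a\in\{\alpha,\beta\}$ choose a torsion-free subgroup $\Gamma_a$ of finite index in $G_a\cap\SL_{n+1}(\OO_K)$, subject to two conditions:
\begin{enumerate}
\item the set $C=\{g\in\Gamma_a\mid gP\cap P\neq\emptyset\}$ is the same for both values of $a$, and its elements fix $e$;
\item the matrices in $c_\theta\Gamma_\beta c_\theta^{-1}$ have algebraic integer entries.
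\end{enumerate}
The reflection argument used by Millson \cite{Millson} provides such groups.

\begin{lemma}\label{lem:congruence}
One may take $\Gamma_a=\{g\in G_a\cap\SL_{n+1}(\OO_K)\mid g\equiv I \bmod 3\alpha\beta\}$.
\end{lemma}

\begin{proof}
These groups are torsion-free by Minkowski's lemma, because $3$ divides the level. They are normalized by the reflection $r=\Diag(-1,1,\dots,1)$. If $g\in\Gamma_a$ and both $p$ and $gp$ lie in $P$, then $g^{-1}rgr\in\Gamma_a$ fixes $p$ and is therefore trivial. Hence $ge=\pm e$, and the congruence gives $ge=e$. So $C$ is the congruence subgroup of level $3\alpha\beta$ in $\SO(q,\R)^\circ\cap\SL_n(\OO_K)$, which proves (1). Condition (2) holds because $\alpha\beta\theta$ and $\alpha\beta\theta^{-1}$ are algebraic integers.
\end{proof}

By the Borel--Harish-Chandra theorem, the hyperbolic manifolds $M_a=\HH_a/\Gamma_a$ and $\Sigma=P/C$ have finite volume, and each is compact exactly when its form is anisotropic over $K$ (see \cite[Chapters 5 and 6]{Morris}). The vectors in $\Gamma_ae$ are integral and their non-identity conjugates are bounded, so the family of hyperplanes $\Gamma_aP$ is locally finite. By (1), $\Sigma$ is thus a properly embedded two-sided totally geodesic hypersurface in both $M_\alpha$ and $M_\beta$.

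Cut $M_a$ along $\Sigma$. This leaves two boundary components $\Sigma_a^+$ and $\Sigma_a^-$, labeled by the sign of $x$ on the adjacent side. Glue $\Sigma_\alpha^+$ to $\Sigma_\beta^-$ and $\Sigma_\alpha^-$ to $\Sigma_\beta^+$ by the identity of $\Sigma$, and call the two resulting hypersurfaces \emph{seams}. Choose a base point on the first seam, and let $N$ be the component containing it. Then $N$ is a complete hyperbolic manifold of finite volume (see \cite[\S6.5]{Morris}). We define $\CC_n$ to be the collection of all such $N$. The manifolds of \cite{Ballas} are those for which, in addition, $\Sigma$ separates neither $M_a$ and the cusps of the $M_a$ have torus cross-sections.

There is an obvious map from $N$ to the union of $M_\alpha$ and $M_\beta$ along $\Sigma$, and that union has fundamental group $\Gamma_\alpha*_C\Gamma_\beta$. Since $c_t$ commutes with $C$, for each $t>0$ there is a representation
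\[
\rho_t:\Gamma_\alpha*_C\Gamma_\beta\to\SL_{n+1}(\R),\qquad
\rho_t(g)=\begin{cases} g & g\in\Gamma_\alpha,\\ c_tgc_t^{-1} & g\in\Gamma_\beta.\end{cases}
\]
We also write $\rho_t$ for its pullback to $\pi_1(N)$, and we set $\Delta_t=\rho_t(\pi_1(N))$. The isometry $c_\theta:\HH_\beta\to\HH_\alpha$ attaches $H_\beta^\mp$ to $H_\alpha^\pm$ by the identity of $P$, just as in the gluing. Hence $\rho_\theta$ is the holonomy of $N$, and $N=\HH_\alpha/\Delta_\theta$.

Let $V_a$ be the component of $\HH_a\setminus\Gamma_aP$ adjacent to $P$, on the positive side if $a=\alpha$ and on the negative side if $a=\beta$. Let $A_a$ be its stabilizer in $\Gamma_a$. Then $A_\alpha$ and $A_\beta$ are the fundamental groups of the two pieces of $N$ that meet at the base point, so
\begin{equation}\label{eq:pieces}
A_\alpha\subset\Delta_t\qquad\text{and}\qquad c_tA_\beta c_t^{-1}\subset\Delta_t .
\end{equation}
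If $Q$ denotes the matrix of $q$, the Lie algebra of $G_a$ is
\begin{equation}\label{eq:lie}
\so(J_a)=\so(q)\oplus\{X_a(v)\mid v\in\R^n\},\qquad
X_a(v)=\begin{pmatrix}0&-v^TQ\\ av&0\end{pmatrix}.
\end{equation}
The next lemma is from \cite[\S1.7]{GPS}.

\begin{lemma}\label{lem:pieces}
For $a\in\{\alpha,\beta\}$, the Zariski closure of $A_a$ has Lie algebra $\so(J_a)$. In particular, every finite index subgroup of $A_a$ acts irreducibly on $\C^{n+1}$.
\end{lemma}

\begin{proof}
The quotients $H_a^\pm/C$ have infinite volume, so $V_a$ is not a half-space. It therefore has a second boundary hyperplane $gP$ with $g\in\Gamma_a$, and $A_a$ contains both $C$ and $gCg^{-1}$. By the Borel density theorem, the Lie algebra in question contains $\so(q)$ and $g\,\so(q)g^{-1}$. These differ, since the lines $\R e$ and $\R ge$ that they annihilate differ. Finally, $\so(q)$ is a maximal subalgebra of $\so(J_a)$, because for $n\geq3$ it acts irreducibly on the second summand in \eqref{eq:lie}.
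\end{proof}

It remains to establish the assertions of Theorem \ref{thm:main} that concern the manifolds themselves.

\begin{proposition}\label{prop:classes}
Every manifold in $\CC_n$ is non-arithmetic. The compact members of $\CC_n$ fall into infinitely many commensurability classes, and so do the non-compact members.
\end{proposition}

We use an elementary version of the trace field computation in \cite{EM,Mila}.

\begin{lemma}\label{lem:trace}
The traces of any finite index subgroup $\Delta'\subset\Delta_\theta$ generate the field $K(\theta)$ over $K$.
\end{lemma}

\begin{proof}
The traces lie in the quadratic extension $K(\theta)$. Suppose that they all lie in $K$. By Lemma \ref{lem:pieces} and Burnside's theorem, $A_\alpha\cap\Delta'$ contains a basis for the space of $(n+1)\times(n+1)$ matrices over $K$. So for $\gamma\in\Delta'$ we have $\tr(\gamma B)\in K$ for every matrix $B$ over $K$, which means that $\gamma$ has entries in $K$. Now take $g\in A_\beta\cap c_\theta^{-1}\Delta'c_\theta$. The off-diagonal entries in the first column of $g$ lie in $K$, and remain in $K$ after division by $\theta$, so they vanish. Thus a finite index subgroup of $A_\beta$ preserves $\R e$, contrary to Lemma \ref{lem:pieces}.
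\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
The commensurability criterion \cite[\S1.6]{GPS} says that if the intersection of two arithmetic lattices in $G_\alpha$ is Zariski dense, then it has finite index in both. The intersection $\Delta_\theta\cap\Gamma_\alpha$ is Zariski dense because it contains $A_\alpha$. It has infinite index in $\Delta_\theta$ by Lemma \ref{lem:trace}. Since $\Gamma_\alpha$ is arithmetic, $\Delta_\theta$ is not.

Next let $\alpha=1$, let $\beta$ range over the odd primes, and fix one of the choices
\begin{align*}
K&=\Q, & q&=y_1^2+\dots+y_{n-1}^2-y_n^2,\\
K&=\Q(\sqrt2), & q&=y_1^2+\dots+y_{n-1}^2-\sqrt2\,y_n^2 .
\end{align*}
In the first case $\Sigma$ is non-compact, and hence so is $N$. In the second case $M_\alpha$ and $M_\beta$ are compact, and hence so is $N$. The holonomy groups of commensurable manifolds have conjugate finite index subgroups. Since the fields $K(\sqrt\beta)$ are distinct, Lemma \ref{lem:trace} shows that different primes give incommensurable manifolds.
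\end{proof}

\section{Embeddings in lattices of $\SL_{n+1}(\R)$}\label{sec:lattices}

Fix $N\in\CC_n$. The main point of this section is the following.

\begin{proposition}\label{prop:faithful}
For every $t>0$, the representation $\rho_t$ of $\pi_1(N)$ is faithful.
\end{proposition}

Let $F=\{y\in\R^n\mid q(y)\leq0,\ y_n\geq0\}$ be the future cone of $q$. Recall that it is self-dual: $y\in F$ if and only if $\langle y,y'\rangle_q\leq0$ for all $y'\in F$. Our ping-pong sets are the closed convex cones
\[
D^\pm=\{(x,y)\mid \pm x\geq0,\ y\in F\}.
\]
For all $a,t>0$ they satisfy $D^\pm\cap\HH_a=H_a^\pm$ and $c_tD^\pm=D^\pm$.

\begin{lemma}\label{lem:cones}
Let $g\in G_a$ and let $\delta,\epsilon$ be signs. If $gH_a^\epsilon$ lies in the interior of $H_a^\delta$, then $gD^\epsilon\subsetneq D^\delta$.
\end{lemma}

\begin{proof}
The closed convex cone $D^\epsilon$ is generated by $P$ and $\epsilon e$, and $gP\subset H_a^\delta\subset D^\delta$. For the inclusion we therefore need only show that $v=g(\epsilon e)$ lies in $D^\delta$. Write $v=(x,y)$. The half-space
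\[
gH_a^\epsilon=\{p\in\HH_a\mid\langle v,p\rangle_{J_a}\geq0\}
\]
misses $P$, so $\langle y,y'\rangle_q<0$ for all $(0,y')\in P$. Hence $y\in F$. Now take any point $(x',y')\in gP$. It is orthogonal to $v$ and has $y'\in F$, so
\[
axx'=-\langle y,y'\rangle_q\geq0 .
\]
As $\delta x'>0$, this gives $\delta x\geq0$, and so $v\in D^\delta$. Intersecting with $\HH_a$ shows that the inclusion is proper.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faithful}]
Represent a non-trivial $\gamma\in\pi_1(N)$ by a geodesic segment from the base point to itself. If the segment lies in a seam, then $\rho_t(\gamma)$ is a non-trivial element of $C$. Otherwise it is transverse to the seams. It meets them successively at points $z_0,\dots,z_k$, where $k\geq1$ and $z_0=z_k$ is the base point. Let $\epsilon_j$ be the side of $\Sigma$ towards which its velocity points at the $j$th of these meetings. By the gluing rule, this sign is the same whether it is read in $M_\alpha$ or in $M_\beta$. Choose lifts $p_j\in P$ of the $z_j$, with $p_0=p_k$ the base point of $P$.

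The arc from $z_{j-1}$ to $z_j$ lies in a piece of $M_a$ for some $a\in\{\alpha,\beta\}$. It lifts to a geodesic segment in $\HH_a$ from $p_{j-1}$ to $g_jp_j$, where $g_j\in\Gamma_a$. The image of $\gamma$ in $\Gamma_\alpha*_C\Gamma_\beta$ is then $g_1\cdots g_k$.

The lifted segment leaves $P$ transversally, so its endpoint $g_jp_j$ lies in the interior of $H_a^{\epsilon_{j-1}}$. In particular $g_j\notin C$, and $g_jP$ is disjoint from $P$. The half-space $g_jH_a^{\epsilon_j}$ is the side of $g_jP$ that does not contain $p_{j-1}$, so it too is disjoint from $P$. Since it contains $g_jp_j$, it lies in the interior of $H_a^{\epsilon_{j-1}}$. Lemma \ref{lem:cones} and the $c_t$-invariance of the cones now give
\[
\rho_t(g_j)D^{\epsilon_j}\subsetneq D^{\epsilon_{j-1}}\qquad(1\leq j\leq k).
\]
Therefore $\rho_t(\gamma)D^{\epsilon_k}\subsetneq D^{\epsilon_0}$. Neither of $D^+$ and $D^-$ contains the other, so $\rho_t(\gamma)\neq I$.
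\end{proof}

When $K\neq\Q$ we need the following standard lattices. Let $E=K(\sqrt d)\subset\R$, where $d\in K$ is positive and all its non-identity conjugates are negative. Let $\tau$ be the non-trivial automorphism of $E$ over $K$. Identifying $J_\alpha$ with its matrix, put
\[
\SU(J_\alpha,\tau,\OO_E)=\{g\in\SL_{n+1}(\OO_E)\mid\tau(g)^TJ_\alpha g=J_\alpha\}.
\]
The underlying $K$-group has real points $\SL_{n+1}(\R)$ at the identity embedding of $K$. At each of the other embeddings $J_\alpha$ is definite, and the real points form the compact group $\SU(n+1)$. By the Borel--Harish-Chandra theorem, $\SU(J_\alpha,\tau,\OO_E)$ is a lattice in $\SL_{n+1}(\R)$ (see \cite[\S6.8]{Morris}).

\begin{lemma}\label{lem:lattice}
There is a positive $t\neq\theta$ such that $\Delta_t$ is contained in a lattice of $\SL_{n+1}(\R)$.
\end{lemma}

\begin{proof}
If $K=\Q$, then $\Delta_1\subset\langle\Gamma_\alpha,\Gamma_\beta\rangle\subset\SL_{n+1}(\Z)$, and $\theta\neq1$.

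Suppose that $K\neq\Q$. By Minkowski's convex body theorem there are positive $w\in\OO_K$ whose non-identity conjugates are as small as we please. Such $w$ are large, since their norms are non-zero integers. We may thus choose $w$ so that
\[
d=(w\beta)^2-4\beta/\alpha
\]
is positive and its non-identity conjugates are negative. Let $E=K(\sqrt d)$, and let $t\in E$ be the larger root of $T^2-w\beta T+\beta/\alpha$. Then $t>\theta$ and $t\tau(t)=\beta/\alpha$, so that
\[
\tau(c_t)^TJ_\alpha c_t=J_\beta .
\]
It follows that the elements of $c_t\Gamma_\beta c_t^{-1}\subset\SL_{n+1}(E)$ satisfy $\tau(g)^TJ_\alpha g=J_\alpha$. Moreover $u=t/\theta$ is a root of $T^2-w\sqrt{\alpha\beta}\,T+1$, and so it is an algebraic unit. By condition (2), the matrices in
\[
c_t\Gamma_\beta c_t^{-1}=c_u\,(c_\theta\Gamma_\beta c_\theta^{-1})\,c_u^{-1}
\]
have algebraic integer entries. Hence $\SU(J_\alpha,\tau,\OO_E)$ contains $c_t\Gamma_\beta c_t^{-1}$. It also contains $\Gamma_\alpha$, and therefore $\Delta_t$.
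\end{proof}

\begin{remark}\label{rem:field}
It matters that the unitary group is defined over $K$. In Section 2 of the arXiv version of \cite{Ballas} it is defined over $L=K(\theta)$. But $J_\alpha$ is indefinite at both embeddings of $L$ that extend the identity of $K$, and the resulting subgroup of $\SL_{n+1}(\R)$ is not discrete. Indeed, it contains $\SO(J_\alpha,\OO_L)$, and hence the two lattices $\Gamma_\alpha$ and $\Delta_\theta$ of $G_\alpha$, which are incommensurable by Lemma \ref{lem:trace}.
\end{remark}

\section{Verifying thinness}\label{sec:thin}

It remains to check that the groups just constructed are Zariski dense and have infinite index.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:classes}, it suffices to realize $\pi_1(N)$ as a thin subgroup for each $N\in\CC_n$. Lemma \ref{lem:lattice} gives $t\neq\theta$ and a lattice $\Lambda\subset\SL_{n+1}(\R)$ containing $\Delta_t$. By Proposition \ref{prop:faithful}, $\Delta_t$ is isomorphic to $\pi_1(N)$, which is finitely generated because $N$ has finite volume.

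Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\Delta_t$, and put $b=\beta/t^2\neq\alpha$. By \eqref{eq:pieces} and Lemma \ref{lem:pieces}, $\mathfrak g$ contains $\so(J_\alpha)$ and $\so(J_b)$. Taking linear combinations of $X_\alpha(v)$ and $X_b(v)$, we see that it contains all matrices
\[
\begin{pmatrix}0&0\\ v&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&v^T\\ 0&0\end{pmatrix},\qquad v\in\R^n .
\]
These generate $\mathfrak{sl}_{n+1}(\R)$, so $\Delta_t$ is Zariski dense.

Finally, lattices in $\SL_{n+1}(\R)$ have Kazhdan's property (T), while lattices in $\SO(n,1)^\circ$ do not \cite[Chapters 1 and 2]{BHV}. Since $\Delta_t\cong\pi_1(N)$, the group $\Delta_t$ is not a lattice in $\SL_{n+1}(\R)$. It therefore has infinite index in $\Lambda$.
\end{proof}

\end{document}
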